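\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsfonts, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title{The extremal function of complete bipartite interval minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Mohar, Rafiey, Tayfeh-Rezaie and Wu found the maximum number of edges in an ordered bipartite graph with no $K_{2,\ell}$-interval minor and conjectured the answer for $K_{3,\ell}$. We determine the exact value for $K_{3,\ell}$, for all $\ell$ and all part sizes. It is larger than conjectured in every case that was open. For each fixed $k\ge4$ and parts of size $n\ge\ell^2$, we show that the maximum for $K_{k,\ell}$ is $(\ell+\ell^{o(1)})n$. We find the second term asymptotically for $k=4$, and up to a constant factor in the exponent for $k\ge5$.
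\end{abstract}

\section{Introduction}

An \emph{ordered bipartite graph} is a simple bipartite graph with a linear order on each part. Its \emph{interval minors} are the graphs obtained by deleting edges and identifying consecutive vertices, where the two parts may be exchanged. We write $ex(p,q,H)$ for the largest number of edges in an ordered bipartite graph with parts of sizes $p$ and $q$ that does not have $H$ as an interval minor.

We represent such a graph by its $p\times q$ zero-one matrix $M$, and denote the number of ones by $|M|$. A \emph{$k\times\ell$ grid} in $M$ consists of $k$ disjoint intervals of rows and $\ell$ disjoint intervals of columns such that each of the $k\ell$ resulting cells contains a one. The intervals can always be enlarged to partitions of the rows and of the columns. Thus the graph is $K_{k,\ell}$-interval minor free exactly when $M$ has neither a $k\times\ell$ nor an $\ell\times k$ grid. A column \emph{meets} a set of rows if it has a one in some row of the set. All intervals consist of integers, and logarithms are to base $2$.

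Tur\'an type problems for matrices were studied systematically by F\"uredi and Hajnal \cite{FH}. The argument of Marcus and Tardos \cite{MT} shows that $ex(n,n,K_{\ell,\ell})$ is linear in $n$. Fox \cite{FOX}, who introduced interval minors, placed the coefficient between $2^{\Omega(\sqrt\ell)}$ and $2^{O(\ell)}$. Mohar, Rafiey, Tayfeh-Rezaie and Wu \cite{MRTW} determined $ex(p,q,K_{2,\ell})$. They also proved that
\begin{equation}\label{eq:old}
ex(p,q,K_{3,\ell})\le(\ell-1)(p-2)+2q,
\end{equation}
with equality if $\lfloor\frac{p-2}{\ell-3}\rfloor<\lfloor\frac{q-2}{\ell-3}\rfloor$. In the remaining case, where $p=(\ell-3)r+e$ and $q=(\ell-3)r+f$ with $2\le e\le f\le\ell-2$, they conjectured that the value is
\begin{equation}\label{eq:conj}
r(\ell-3)(\ell+1)+ef.
\end{equation}
Geneson, Tian and Tung \cite{GTT} showed that the right side of (\ref{eq:old}) is the exact answer to a related problem on formations, in which columns cannot be identified and only one orientation is forbidden. For general $k\le\ell$, Mao, Lai, Wang and Guo \cite[Lemma 1]{MLWG} stated the upper bound $(\ell-1)(p-k+1)+(k-1)q$. Fox's lower bound already contradicts this for large $k=\ell$, and we shall see that it fails whenever $\ell\ge k\ge4$.

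In this paper we determine $ex(p,q,K_{3,\ell})$ completely (Theorem \ref{thm:3}). For $p\le q$ and $q\ge\ell-1$, equality holds in (\ref{eq:old}) apart from an explicit correction, which vanishes unless $\ell\le p\le q\le2\ell-5$. The value (\ref{eq:conj}) is too small whenever $r\ge1$ and $e\ge3$. We then treat every fixed $k\ge4$. For $\ell\to\infty$ and $n\ge\ell^2$, Theorems \ref{thm:4} and \ref{thm:k} give
$$
\frac{ex(n,n,K_{k,\ell})}{n}-\ell=
\begin{cases}
\log\ell+O(\log\log\ell) & \text{if } k=4,\\[1mm]
2^{\Theta((\log\ell)^{1-1/j})} & \text{if } k=2j+1\ge5,\\[1mm]
2^{\Theta((\log\ell)^{1-1/j}(\log\log\ell)^{1/j})} & \text{if } k=2j+2\ge6.
\end{cases}
$$
We do not obtain exact values for $k\ge4$.

\section{$K_{3,\ell}$ as interval minor}

Let $\ell\ge3$ and $p\le q$. If $p\le2$ or $q\le\ell-2$, then $ex(p,q,K_{3,\ell})=pq$, so we assume that $p\ge3$ and $q\ge\ell-1$. Put
$$L=\ell-3,\qquad P=p-2,\qquad Q=q-2.$$
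The right side of (\ref{eq:old}) equals $LP+2p+2q-4$. If $L<P<2L$, we let
$$a=2L-P,\qquad b=2L-Q,\qquad m=\lfloor L/a\rfloor,\qquad \delta=L-ma,$$
and define
\begin{equation}\label{eq:Delta}
\Delta=\delta\cdot\max\{0,\,(m+1)b-L\}.
\end{equation}
Note that $b\le a$ and $m\ge1$. If $P\le L$ or $P\ge2L$, we put $\Delta=0$.

We begin with the upper bound. As in the treatment of $K_{2,\ell}$ in \cite{MRTW}, we count only over selected residue classes.

\begin{lemma}\label{lem:up3}
We have $ex(p,q,K_{3,\ell})\le(\ell-1)(p-2)+2q-\Delta$.
\end{lemma}

\begin{proof}
Let $M$ be a $p\times q$ matrix with no $3\times\ell$ and no $\ell\times3$ grid. If we delete the first and the last one of each column, then rows $1$ and $p$ become empty and every other row retains at most $\ell-1$ ones. This gives (\ref{eq:old}), so we may assume that $\Delta>0$.

For $2\le y\le q-1$, let $H_y$ be the set of rows that have a one in column $y$, a one to its left and a one to its right. Then $\sum_y|H_y|\ge|M|-2p$. Also $|H_y|\le L+2$, as there is no $\ell\times3$ grid. Given a partition of the rows into three intervals, at most $L$ of the sets $H_y$ intersect all three parts. Indeed, $L+1$ such columns, the interval of columns before the first of them and the interval after the last of them would form a $3\times\ell$ grid.

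Let $T$ be the set of integers congruent modulo $a$ to one of $\delta+1,\dots,a$, and let $\varphi(z)=|T\cap[1,z]|$. Any $z$ consecutive integers include at least $\varphi(z)$ members of $T$, so $\varphi$ is superadditive. For $z\ge\delta$, any $z-\delta$ consecutive integers include at most $\varphi(z)$ members of $T$.

We have $p=(2m-1)a+2\delta+2$. Let $\mathcal F$ be the family of the $(2m-1)(a-\delta)$ partitions
$$[1,i],\quad[i+1,i+\delta+1],\quad[i+\delta+2,p],\qquad i\in T\cap[1,(2m-1)a].$$
This family is invariant under reversing the order of the rows. We claim that an interval of $z<p$ rows contains a part of at most $\varphi(z)$ members of $\mathcal F$. If the interval contains row $1$, such a member must have $i\le z$. The case where it contains row $p$ is symmetric. Otherwise the interval has to contain the middle part, which confines $i$ to $\max\{0,z-\delta\}$ consecutive values. This proves the claim.

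Suppose that $H_y\ne\emptyset$ and put $z=p-|H_y|$. Since $z\ge P-L=(m-1)a+\delta$, we have $\varphi(z)\le z-m\delta$. Apply the claim to the maximal intervals of rows outside $H_y$. By superadditivity, the number of members of $\mathcal F$ whose three parts all intersect $H_y$ is at least
$$(2m-1)(a-\delta)-z+m\delta=|H_y|-2-(m+1)\delta.$$
This bound is trivially true when $H_y$ is empty. Summing over $y$ gives
$$|M|-2p-(2+(m+1)\delta)Q\le L|\mathcal F|=L(P-(2m+1)\delta).$$
As $Q=2L-b$, it follows that $|M|\le LP+2p+2q-4-\delta((m+1)b-L)$.
\end{proof}

Our constructions start from a $P\times Q$ matrix $D$. We say that column $y$ of $D$ is \emph{active} for the row interval $[u,v]$ if
\begin{enumerate}
\item[(i)] column $y$ meets $[u,v]$,
\item[(ii)] $D$ has a one at some $(x',y')$ with $x'\le u$ and $y'\ge y$, and
\item[(iii)] $D$ has a one at some $(x',y')$ with $x'\ge v$ and $y'\le y$.
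\end{enumerate}
We call $D$ \emph{thin} if, both in $D$ and in its transpose, every row interval has at most $L$ active columns. Appending zero columns on the right keeps a matrix thin.

\begin{lemma}\label{lem:thin}
If $D$ is a thin $P\times Q$ matrix, then $ex(p,q,K_{3,\ell})\ge|D|+2p+2q-4$.
\end{lemma}

\begin{proof}
Let $U$ be the set of positions $(x,y)$ of $D$ for which there is no one at any $(x',y')$ with $x'\le x$, $y'\ge y$. Let $V$ be the set of positions outside $U$ for which there is no one at any $(x',y')$ with $x'\ge x$, $y'\le y$. The set $U$ is closed under moving up and right, and $V$ is closed under moving down and left.

Define $M$ on the rows $[0,P+1]$ and the columns $[0,Q+1]$ as follows. Put a zero at $(x-1,y+1)$ for $(x,y)\in U$, at $(x+1,y-1)$ for $(x,y)\in V$, and at every zero of $D$ outside $U\cup V$. All other entries are ones. Then $M$ has no more zeros than $D$, so $|M|\ge|D|+2p+2q-4$.

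Suppose that $M$ has a $3\times\ell$ grid with middle row interval $[u,v]$. From each column interval other than the first and the last, choose a column $y$ that meets $[u,v]$ in $M$. The upper right cell has a one at some $(x',y')$ with $x'<u$ and $y'>y$. Hence $(x'+1,y'-1)\notin U$, and so $(u,y)\notin U$. In the same way, the lower left cell shows that $(v,y)\notin V$. Therefore no position $(x,y)$ with $u\le x\le v$ lies in $U\cup V$. This gives (ii) and (iii). It also gives (i), because a zero of $D$ at such a position is a zero of $M$. We have found $L+1$ active columns, a contradiction. The same argument, with rows and columns exchanged, excludes an $\ell\times3$ grid.
\end{proof}

\begin{example}\label{ex:long}
Let $P\ge2L$ and $h=\lfloor L/2\rfloor$. Define a $P\times P$ matrix $D$ by placing a one at $(x,y)$ exactly when
$$
\begin{cases}
x+y\le2L-h & \text{if } x,y\le L,\\
(P+1-x)+(P+1-y)\le2L-h & \text{if } x,y>P-L,\\
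|x-y|\le h,\text{ and $x\ne y$ when $L$ is even} & \text{otherwise.}
\end{cases}
$$
This matrix is symmetric and is invariant under a half turn. A row $x\le L$ has $\max\{0,x+h-L\}$ zeros in the first $L$ columns and equally many ones after them. It follows that every row has $L$ ones, so $|D|=LP$.

To see that $D$ is thin, consider a row interval $[u,v]$. If $u=v$, the bound follows from the row sums. If $u\le P-L$, then (ii) shows that every active column $y$ satisfies $y\le\max\{L,u+h\}$. If $v>L$, then (iii) gives $y\ge\min\{P-L+1,v-h\}$. When $v\le L$, the first inequality and (i) imply that every active column has a one in row $u$, so there are at most $L$ of them. The case $u>P-L$ is symmetric. In the remaining case, $u<v$ and both inequalities hold. The active columns then all lie in $[1,L]$, or all in $[P-L+1,P]$, or all in $[v-h,u+h]$. Each of these intervals has at most $L$ elements.
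\end{example}

\begin{example}\label{ex:short}
Let $L<P<2L$ and $b'=\max\{b,0\}$. If $b>0$, let $C$ be the block diagonal $L\times L$ matrix with a one at $(x,y)$ exactly when $\lceil x/a\rceil=\lceil y/b\rceil$. If $b\le0$, let $C$ be the $L\times L$ zero matrix. In both cases
$$|C|=mab'+\delta\min\{b',L-mb'\}=Lb'-\Delta.$$
With $J_{s,t}$ denoting the $s\times t$ all-ones matrix, put
$$D=\begin{pmatrix}J_{L-a,L}&0\\ C&J_{L,L-b'}\end{pmatrix}.$$
This matrix has $P$ rows, $\min\{Q,2L\}$ columns and $LP-\Delta$ ones.

Consider a row interval $[u,v]$. If $u\le L-a$, then by (ii) only the first $L$ columns can be active. Otherwise, take an active column among the first $L$. Its block in $C$ comes no later than the block of row $v$ by (i), and no earlier by (iii). Hence at most $b'+(L-b')=L$ columns are active. The transpose of $D$, rotated by a half turn, has the same form with $a$ and $b'$ exchanged, and its diagonal blocks have at most $a$ columns. The same argument applies to it, so $D$ is thin.
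\end{example}

If $P\le L$, then $J_{P,L}$ is thin. Thus, after appending zero columns, we have in every case a thin $P\times Q$ matrix with $LP-\Delta$ ones. Lemmas \ref{lem:up3} and \ref{lem:thin} now give the exact value.

\begin{theorem}\label{thm:3}
Let $\ell\ge3$, $3\le p\le q$ and $q\ge\ell-1$. Then
$$ex(p,q,K_{3,\ell})=(\ell-1)(p-2)+2q-\Delta,$$
where $\Delta$ is given by {\rm(\ref{eq:Delta})} if $\ell\le p\le2\ell-5$, and $\Delta=0$ otherwise.
\end{theorem}

The right side of (\ref{eq:old}) exceeds (\ref{eq:conj}) by $(e-2)(\ell-1-f)$. Suppose that $e\ge3$, so that this difference is positive. If $r\ge2$, then $\Delta=0$. If $r=1$, the difference is $(L-a)b$, while either $\Delta=0$ or $\Delta\le\delta(b-\delta)<(L-a)b$. So the conjecture of \cite{MRTW} holds only when $r=0$ or $e=2$. For a small counterexample, take the $5\times5$ matrix whose only zeros are at $(1,5)$, $(3,3)$ and $(5,1)$. It is $K_{3,5}$-interval minor free and has $22$ ones, whereas (\ref{eq:conj}) gives $21$.

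\section{$K_{4,\ell}$ as interval minor}

We first show that the natural extension of (\ref{eq:old}) is false.

\begin{example}
Let $\ell\ge k\ge4$, $p=k+1$ and $q=3\ell-5$. Divide the columns into three consecutive groups of sizes $\ell-2$, $\ell-1$ and $\ell-2$. Give each column a single zero, in row $1$, $3$ or $5$ according to its group.

In a partition of the rows into $k$ intervals, at least two of the rows $1,3,5$ are singletons. If rows $1$ and $5$ are singletons, every column interval of a grid contains a column of the middle group. If rows $3$ and $5$ are singletons, every column interval contains a column of the first group or intersects both other groups. The third case is symmetric. So there is no $k\times\ell$ grid. An $\ell\times k$ grid with $\ell>k$ would have only singleton row intervals. Each of its column intervals would then intersect two groups, which allows only two intervals. The matrix has $kq$ ones, and this exceeds $(\ell-1)(p-k+1)+(k-1)q$ by $\ell-3$.
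\end{example}

From now on $k\ge4$ is fixed, $\ell$ is sufficiently large, and implied constants depend only on $k$. We put $j=\lfloor(k-1)/2\rfloor$. The tools of this section are stated for general $k$, since they are needed again in the next one. The first is a rectangular version of the argument of Marcus and Tardos \cite{MT}.

\begin{lemma}\label{lem:MT}
Let $w=8k\binom{8k^2}{k}\ell$. A $p\times q$ matrix with no $k\times\ell$ grid has at most $2\ell w^kp+32k^3q$ ones.
\end{lemma}

\begin{proof}
We use induction on $p$. The bound is clear if $q<w$. Cut the rows and the columns into strips of size $w$, the last ones possibly smaller. In each row strip, fewer than $\ell w^k$ columns have $k$ or more ones. Delete these ones, at most $\ell w^kp$ in all. If $p<w$, at most $kq$ ones remain. So assume that $p,q\ge w$.

Call a block \emph{wide} if it now has at least $w/(4k)$ nonzero columns. Suppose that some column strip contains $8k^2$ wide blocks. Together they have at least $2kw$ nonzero columns, counted with multiplicity. Hence at least $w/(8k)$ columns are nonzero in $k$ or more of them. Some $\ell$ of these columns are nonzero in the same $k$ blocks, which gives a grid. Therefore the wide blocks contain at most $8k^2\cdot kw\lceil q/w\rceil\le16k^3q$ ones.

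Every other block has at most $w/4$ ones. Contracting the strips creates no grid, so by induction there are at most $\frac2w(2\ell w^kp+32k^3q)$ nonzero blocks. Adding the three contributions proves the lemma.
\end{proof}

Let $N$ be the least power of $2$ with $N\ge2\ell w^k$, so that $\log N=O(\log\ell)$. Let $M$ be a $p\times q$ matrix with no $k\times\ell$ grid, and cut its rows into strips of size $N$. The ones lying in a given column and a given strip form a \emph{piece}, provided there are any. If $p\le N$, there are at most $q$ pieces. Otherwise, contracting the strips and applying Lemma \ref{lem:MT} shows that there are at most $2p+32k^3q$ pieces.

For a one $e$ of $M$, let $d(e)$ be its distance to the next one below it in its column, with $d(e)=\infty$ if there is none. Define
$$g(t)=|\{e\mid d(e)>t\}|,\qquad F(t)=\sum_e\min\{d(e),t\}.$$
Measuring distances upwards gives the same functions. A one with $d(e)>N$ is the last of its piece, so
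\begin{equation}\label{eq:gN}
g(N)=O(p+q),\qquad g(p)\le q.
\end{equation}
Note that $F(t)$ counts the pairs consisting of a column and an interval of $t$ integers that it meets. Let $S(t)=F(t)$ if $k$ is odd, and $S(t)=2F(t)-F(2t)$ if $k$ is even.

\begin{lemma}\label{lem:count}
For all positive integers $T_0,\dots,T_j$, we have
$$S(T_0)\le(\ell-1)p+2\sum_{i=1}^jT_{i-1}\,g(T_i).$$
\end{lemma}

\begin{proof}
Take one central interval of length $T_0$ if $k$ is odd, and two adjacent central intervals of length $T_0$ if $k$ is even. On each side attach intervals of lengths $T_1,\dots,T_j$, going outwards. This is a system of $k$ intervals. The number of pairs of a translate of the system and a column meeting all its central intervals is $S(T_0)$. For even $k$ this follows by inclusion and exclusion.

If a column meets all $k$ intervals, then the second interval starts in $[1,p]$. As there is no grid, at most $(\ell-1)p$ pairs are of this kind. In every other pair there are an index $i$ and a side on which the column meets the interval of length $T_{i-1}$ but misses the next one, of length $T_i$. On the lower side, the last one $e$ of the column in the former interval has $d(e)>T_i$. A given $e$ arises in this way from at most $T_{i-1}$ translates. The upper side is symmetric.
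\end{proof}

\begin{lemma}\label{lem:up4}
For $p\le q$, we have
$$ex(p,q,K_{4,\ell})\le(\ell-1)p+(\log\ell+\log\log\ell+O(1))q.$$
\end{lemma}

\begin{proof}
We first show that a $p'\times q$ matrix with no $4\times\ell$ grid has $O(q+p'\ell\log\ell)$ ones. We use a halving argument familiar from Davenport-Schinzel theory (see \cite{NIV}). Divide each piece into disjoint quintuples and at most four further ones. For each quintuple, take the smallest dyadic subinterval of its strip that contains it. Both halves contain ones of the quintuple, and some half contains three of them, the middle one being in row $x$, say. Splitting that half into $\{x\}$ and the parts above and below $x$, we obtain four disjoint intervals met by the column. They are determined by $x$ and the length of the dyadic interval. Hence there are at most $(\ell-1)p'\log N$ quintuples. Together with the bound on the number of pieces, this proves the assertion.

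Now let $M$ be a $p\times q$ matrix with no $4\times\ell$ grid, and let $T$ be the least power of $2$ with $T\ge\ell\log\ell$. There are $T$ ways to partition the integers into intervals of length $T$, and $F(T)/T$ is the average number of ones in the corresponding row contractions of $M$. These have at most $\max\{2,3p/T\}$ rows, so $F(T)/T=O(q)$. Lemma \ref{lem:count}, with $T_0=t$ and $T_1=p$, gives
$$\frac{F(t)}t-\frac{F(2t)}{2t}\le\frac{(\ell-1)p}{2t}+q.$$
Summing over $t=1,2,4,\dots,T/2$, we get $|M|=F(1)\le(\ell-1)p+q\log T+O(q)$.
\end{proof}

For the lower bounds we remove diagonal holes of many widths from a band. Zeros at many scales also underlie the random construction of Fox \cite{FOX}.

\begin{example}\label{ex:band}
Let $b\ge2$ be an integer, let $h_1\ge\dots\ge h_A$ be positive multiples of $b$, and put $Z=\sum_ih_i$. Suppose that $\ell\ge10(A+1)Z$. Let $X$ be an integer with $0\le X\le Z$, and put $W=\ell+X+Z$. Let $r_i\in[0,b-1]$ be the residue of $i$ modulo $b$. The $i$-th \emph{hole} consists of all $(x,y)\in\mathbb Z^2$ with
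$$0\le b\Bigl\lfloor\frac{x+r_i}b\Bigr\rfloor+b\Bigl\lfloor\frac{y+r_i}b\Bigr\rfloor-10iZ<h_i.$$
Let $B$ be the infinite symmetric matrix with a one at $(x,y)$ exactly when $1\le x+y\le W$ and $(x,y)$ lies in no hole. In row $x$, the $i$-th hole occupies the $h_i$ consecutive columns starting at
$$z_i(x)=10iZ-r_i-b\lfloor(x+r_i)/b\rfloor.$$
Since $|z_i(x)+x-10iZ|\le2b\le2Z$, the holes are disjoint and lie inside the band. So every row has $\ell+X$ ones. The submatrix with rows $[1,n]$ and columns $[1-n,0]$ has at least $(n-W)(\ell+X)$ ones, and $W\le2\ell$. Consequently, if $B$ has no $k\times\ell$ grid, then
\begin{equation}\label{eq:low}
ex(n,n,K_{k,\ell})\ge(\ell+X-4)n\qquad\text{for all }n\ge\ell^2.
\end{equation}
\end{example}

Suppose that $B$ has a $k\times\ell$ grid. We may assume that its $k-2$ \emph{middle} row intervals, that is, all but the first and the last, partition an interval $[u,v]$. Put $\tau=v-u+1$. Call a column \emph{initial} if it is the first column of one of the $\ell$ column intervals. Let $\omega_i$ be the number of non-initial columns in $[z_i(v),z_i(u)+h_i]$, and define the \emph{surplus} of the grid by
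$$\sigma=\tau+\sum_{i=1}^A(\omega_i-h_i).$$

\begin{lemma}\label{lem:surplus}
Every $k\times\ell$ grid in $B$ has surplus less than $X$.
\end{lemma}

\begin{proof}
The first column interval has a one above row $u$, and the last has a one below row $v$. So the other $\ell-2$ column intervals lie in $[3-u,W-v-2]$, a set of $W-\tau-3$ columns. In particular $\tau\le2Z$. Hence
$$[z_i(v),z_i(u)+h_i]\subseteq[(10i-4)Z-u,\,(10i+3)Z-u].$$
These $A$ intervals are disjoint and lie in $[3-u,W-v-2]$. Counting initial columns gives $\ell-2\le W-\tau-3-\sum_i\omega_i=\ell+X-3-\sigma$.
\end{proof}

To bound the surplus from below, put $s_i(x,y)=z_i(x)-z_i(y)$ for $x\le y$. This is $y-x$ rounded up or down to a multiple of $b$. Its average over any $b$ consecutive values of $i$ is exactly $y-x$.

For a middle interval $I=[x,x']$, let $K_i(I)=[z_i(x),z_i(x')+h_i]$, a possibly empty subinterval of $[z_i(v),z_i(u)+h_i]$. No column of $K_i(I)$, except possibly the last, meets $I$. Hence $K_i(I)$ contains at most one initial column. This gives the following contributions to $\omega_i$.
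\begin{enumerate}
\item[(a)] The set $K_i(I)$ contributes at least $h_i-\min\{h_i,s_i(x,x')\}$.
\item[(b)] Let $I'=[y,y']$ be a middle interval below $I$ with $y'-x\le h_i$. Then $s_i(x,y')\le h_i$, so $K_i(I')$ contains $[z_i(y),z_i(x)-1]$. This set contributes at least $\max\{0,s_i(x,y)-1\}\ge(1-1/b)s_i(x,y)$.
\item[(c)] Let $I''=[y,y']$ be a middle interval above $I$ with $x'-y\le h_i$. Then $K_i(I'')$ contains $[z_i(x')+h_i+1,z_i(y')+h_i]$, which contributes at least $(1-1/b)s_i(y',x')$.
\end{enumerate}
When (b) or (c) applies, $K_i(I)$ is nonempty. The set in (b) lies to its left and the set in (c) lies to its right, so the three contributions may be added.

\begin{theorem}\label{thm:4}
For $n\ge\ell^2$, we have
$$\log\ell-2\log\log\ell-O(1)\le\frac{ex(n,n,K_{4,\ell})}n-\ell\le\log\ell+\log\log\ell+O(1).$$
\end{theorem}

\begin{proof}
The upper bound follows from Lemma \ref{lem:up4}. Let $b$ be the largest integer with $10(b+1)b2^{b+2}\le\ell$, so that $b=\log\ell-2\log\log\ell-O(1)$. In Example \ref{ex:band} take $A=X=b$ and $h_i=2^{b-i+2}b$. By (\ref{eq:low}) and Lemma \ref{lem:surplus}, it suffices to show that any $4\times\ell$ grid would have $\sigma\ge b$.

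Let the middle intervals be $I=[u,x]$ and $I'=[x+1,v]$. If $h_i\ge\tau$, then (a) and (b) give both
$$\omega_i-h_i\ge s_i(x,x+1)-s_i(u,x+1)/b\qquad\text{and}\qquad\omega_i-h_i\ge-1.$$
If $\tau\le4b$, the first inequality holds for every $i$. Summing it gives $\sigma\ge\tau+b-(x+1-u)\ge b$.

Suppose that $\tau>4b$, and let $h_c$ be the largest width that is less than $\tau$. Then $s_c(u,v)\ge h_c$, so $K_c(I)$ and $K_c(I')$ share at most one column. Their union has at least $2h_c+1-s_c(u,v)$ columns, of which at most two are initial. Thus $\omega_c-h_c\ge h_c-\tau-b$. The indices $i<c$ contribute at least $-b$ to the surplus, and $\sum_{i>c}h_i=h_c-4b$. Therefore
$$\sigma\ge\tau-b+(h_c-\tau-b)-(h_c-4b)=2b,$$
which completes the proof.
\end{proof}

\section{$K_{k,\ell}$ as interval minor}

Let $k\ge5$ and write $k=2j+1+\varepsilon$, where $j\ge2$ and $\varepsilon\in\{0,1\}$. Put
$$\psi=(\log\ell)^{1-1/j}(\log\log\ell)^{\varepsilon/j}.$$
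Both bounds use an integer $b$ with $b^j(\log b)^\varepsilon=\Theta(\log\ell)$. We write $\beta=1/b$. For any such $b$,
\begin{equation}\label{eq:b}
\beta\log\ell=\Theta(\psi)\qquad\text{and}\qquad b^{j-1}(\log b)^\varepsilon=\Theta(\psi).
\end{equation}

\begin{lemma}\label{lem:upk}
For $p\le q$, we have $ex(p,q,K_{k,\ell})\le(\ell-1)p+2^{O(\psi)}q$.
\end{lemma}

\begin{proof}
Let $M$ have no $k\times\ell$ grid, and assume that $|M|>(\ell-1)p$. Fix $b$ as above. Choose an integer $t\in[8b,N]$ that maximizes $t^\beta g(t)$. Then $g(8b)\le N^\beta g(t)$ and
\begin{equation}\label{eq:decay}
g(T)\le(t/T)^\beta g(t)+g(N)\qquad\text{for all }T\ge t.
\end{equation}
For either parity of $k$ we have $S(T)\ge\sum_{d(e)\le T}d(e)\ge|M|-g(T)$. Applying Lemma \ref{lem:count} with every $T_i=8b$, we obtain
$$|M|-(\ell-1)p\le(1+16jb)g(8b)\le2^{O(\psi)}g(t).$$
It remains to bound $g(t)$.

If $k$ is odd, then $S(2t)-|M|\ge tg(t)$. If $k$ is even, then (\ref{eq:decay}) and the inequalities $1-2^{-\beta}\ge\beta/2$ and $t\ge8b$ give
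$$S(2t)-|M|\ge t(g(t)-g(2t))-g(2t)\ge\frac\beta4\,tg(t)-tg(N).$$
So in both cases $S(2t)-|M|\ge\theta tg(t)-tg(N)$, where $\theta=(4b)^{-\varepsilon}$. Put $R_0=2$ and $R_i=(4jR_{i-1}/\theta)^b$. We apply Lemma \ref{lem:count} with $T_i=tR_i$, use (\ref{eq:decay}), and divide by $t$. This yields
$$\theta g(t)-g(N)\le2\sum_{i=1}^jR_{i-1}\bigl(R_i^{-\beta}g(t)+g(N)\bigr)\le\frac\theta2\,g(t)+2jR_{j-1}g(N).$$
Now $\log R_{j-1}=O(b^{j-1}(\log b)^\varepsilon)$. By (\ref{eq:gN}) and (\ref{eq:b}), we conclude that $g(t)\le2^{O(\psi)}q$.
\end{proof}

The next lemma will show that rapidly growing lengths, as used in this proof, cannot be avoided. Put $\Lambda=\frac12(b/2)^{j-1}(\log b)^\varepsilon$.

\begin{lemma}\label{lem:seq}
Let $b\ge16$ and $\mu+\nu=k-3$. Let $R_0=R'_0=1$, and let $R_1,\dots,R_\mu,R'_1,\dots,R'_\nu\ge2$ be real numbers. Put
$$\rho=\max_{1\le a\le\mu}R_{a-1}R_a^{-\beta},\qquad\rho'=\max_{1\le a\le\nu}R'_{a-1}(R'_a)^{-\beta},$$
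where an empty maximum is $0$. If $\rho+\rho'<1+b^{-1/2}$, then $\max\{R_\mu,R'_\nu\}\ge2^\Lambda$.
\end{lemma}

\begin{proof}
Since $\rho<5/4<\sqrt2$, we have $\log R_a\ge(b/2)\log R_{a-1}$ for $a\ge2$. The same holds for the second sequence. We may assume that $\mu\ge\nu$. If $\mu\ge j+\varepsilon$, then $\log R_\mu\ge(b/2)^{j-1+\varepsilon}\ge\Lambda$. Otherwise $\mu=j-1+\varepsilon$ and $\nu=j-1$.

Let $\varepsilon=0$. One of $R_1^{-\beta}$ and $(R_1')^{-\beta}$ is less than $5/8$. So one of $\log R_1$ and $\log R'_1$ is at least $b/2$, and the logarithm of the last term of that sequence is at least $(b/2)^{j-1}$.

Let $\varepsilon=1$. If $R_1\ge b$, then $\log R_j\ge(b/2)^{j-1}\log b$. If $R_1<b$, then $R_1^{-\beta}\ge1-(\ln b)/b\ge1-b^{-1/2}$, and so $(R'_1)^{-\beta}<2b^{-1/2}\le b^{-1/4}$. Hence $\log R'_1\ge(b/4)\log b$ and $\log R'_{j-1}\ge\Lambda$.
\end{proof}

\begin{theorem}\label{thm:k}
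Let $k\ge5$ be fixed. For all sufficiently large $\ell$ and all $n\ge\ell^2$,
$$ex(n,n,K_{k,\ell})=\bigl(\ell+2^{\Theta(\psi)}\bigr)n.$$
\end{theorem}

\begin{proof}
The upper bound follows from Lemma \ref{lem:upk}. In Example \ref{ex:band} take
$$A=\lfloor2^{\Lambda-1}\rfloor,\qquad h_i=b\lceil(A/i)^b\rceil,\qquad X=\lfloor\sqrt A\rfloor-3b^2,$$
where $b$ is the largest integer with $10(A+1)bA^{b+1}\le\ell$. Since $A\le Z\le bA^{b+1}$, the conditions of the example hold for large $\ell$. Moreover $b^j(\log b)^\varepsilon=\Theta(\log\ell)$, so $X=2^{\Theta(\psi)}$ by (\ref{eq:b}). As before, it suffices to show that any $k\times\ell$ grid would have $\sigma\ge X$.

For $y\ge1$, let $G(y)$ be the number of indices $i$ with $h_i\ge y$. These are the indices $1,\dots,G(y)$. From $(A/i)^b\le h_i\le2b(A/i)^b$ we get
\begin{equation}\label{eq:G}
Ay^{-\beta}-1\le G(y)\le(2b)^\beta Ay^{-\beta}.
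\end{equation}
Also, for every $c\le A$, the sum $\sum_{i\le c}s_i(x,y)$ differs from $c(y-x)$ by at most $b^2$, because a complete group of $b$ consecutive indices produces no error.

Let $I=[x,x']$ be a shortest middle interval, and let $t$ be its length. Treating the indices $i\le G(t)$ and $i>G(t)$ separately, we find that
\begin{equation}\label{eq:loss}
\sum_i\min\{h_i,s_i(x,x')\}\le b^2+\sum_i\min\{h_i,t-1\}=b^2+\sum_{y=1}^{t-1}G(y).
\end{equation}
By (\ref{eq:G}), the last sum is at most $(2b)^\beta A\bigl(\frac{t^{1-\beta}}{1-\beta}-t^{-\beta}\bigr)$.

Suppose that there are $\mu$ middle intervals below $I$ and $\nu$ above it. Let $tR_a$ be the total length of $I$ and the next $a$ intervals below it, and define $tR'_a$ in the same way going up. Let $\rho$ and $\rho'$ be as in Lemma \ref{lem:seq}. If $\rho+\rho'<1+b^{-1/2}$, that lemma gives $\tau\ge2^\Lambda t\ge2At$. Then (a) and (\ref{eq:loss}) yield $\sigma\ge2At-At-b^2\ge X$.

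We may therefore assume that $\rho+\rho'\ge1+b^{-1/2}$. If $\mu\ge1$, choose $a$ attaining $\rho$, and apply (b) to the $a$-th interval below $I$, for every $i\le G(tR_a)$. The total contribution is at least
$$(1-\beta)tR_{a-1}G(tR_a)-b^2\ge(1-\beta)At^{1-\beta}\rho-tR_{a-1}-b^2.$$
Here $tR_{a-1}\le tR_a-t$, which is at most the total length of the middle intervals below $I$. If $\nu\ge1$, then (c) gives the corresponding estimate above $I$. Adding these contributions to those of (a), we obtain
$$\sigma\ge t+At^{-\beta}+At^{1-\beta}\Bigl((1-\beta)(\rho+\rho')-\frac{(2b)^\beta}{1-\beta}\Bigr)-3b^2.$$
Since $(2b)^\beta/(1-\beta)^2=1+O((\log b)/b)$, the expression in the large parentheses is nonnegative for large $b$. Hence $\sigma\ge t+A/t-3b^2\ge X$, as required.
\end{proof}

\end{document}
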